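\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\F{\mathbb F_2}
\newcommand\KK{\mathbb K}
\newcommand\rank{\operatorname{rank}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Rvm{R_{\mathrm{vm}}}

\begin{document}
\title{Single-exponential bounds for rank scattered classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kwon and Oum bounded the rank $k$-brittleness of graphs in which no vertex-minor consists of $n$ disjoint copies of a connected graph on $k+1$ vertices. Their bound is a tower whose height grows with $k$. We prove that, after local complementations, such a graph can be broken into components of at most $k$ vertices by deleting at most
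\[
(1+o_k(1))\,(n-1)\,\frac{\prod_{i=1}^{k+1}(2^i+1)}{6^{k+1}(k+1)!}+2^{O(kn)}
\]
vertices. This number also bounds the rank $k$-brittleness, and its first term is best possible. So the optimal bound is determined asymptotically when $n$ is at most a small constant times $k$. We also show that graphs with no $nK_{1,k}$ vertex-minor have linear rank-width $2^{O(kn)}$.
\end{abstract}

\section{Introduction}

Our graphs are finite and simple, and our matrices are over $\F$. The adjacency matrix of a graph $G$ is $A_G$, and the \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V(G)$ is the rank of $A_G[X,V(G)\setminus X]$.

Kwon and Oum~\cite{KO} defined the \emph{rank $k$-brittleness} $\beta^\rho_k(G)$ as the least $\ell$ for which $V(G)$ has a partition into parts of size at most $k$ such that all unions of parts have cut-rank at most $\ell$. A class is \emph{rank $k$-scattered} if $\beta_k^\rho$ is bounded on it. Let us call $G$ \emph{$(k,n)$-free} if there is no connected graph $H$ on $k+1$ vertices such that the disjoint union $nH$ is isomorphic to a vertex-minor of $G$. Their main theorem concerns \emph{vertex-minor ideals}, the classes closed under isomorphisms and vertex-minors.

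\begin{theorem}[Kwon and Oum~{\cite[Theorem 1.4]{KO}}]\label{thm:KO}
A vertex-minor ideal is rank $k$-scattered if and only if, for some $n$, all of its graphs are $(k,n)$-free.
\end{theorem}

Let $\ell(k,n)$ be the largest rank $k$-brittleness of a $(k,n)$-free graph. The hard direction of Theorem~\ref{thm:KO} says that $\ell(k,n)$ is finite. Each step of the induction on $k$ in~\cite{KO} replaces $n$ by a number at least exponential in $n$, so the resulting bound is a tower of height $\Omega(k)$.

Theorem~\ref{thm:KO} was used for the grid theorem of Geelen, Kwon, McCarty, and Wollan~\cite{GKMW} and in the study of depth-$2$ rank-brittleness~\cite{KO2}. The closest later result is due to Campbell et al.~\cite{EP}: if $H$ is a circle graph with an edge, then every graph with no $nH$ vertex-minor has a bounded perturbation with no $H$ vertex-minor. These results are qualitative, and we know of no earlier bound on $\ell(k,n)$ that avoids the tower.

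We bound a larger parameter. Let $\tau_k(G)$ be the minimum of $\abs{V(G)}-\abs{V(G')}$ over all vertex-minors $G'$ of $G$ whose components have at most $k$ vertices. Local complementation preserves cut-ranks~\cite{Oum}, and deleting a vertex lowers them by at most one. Hence $\beta_k^\rho(G)\le\tau_k(G)$. Put
\[
\mu_t=\frac{1}{6^t\,t!}\prod_{i=1}^t(2^i+1)=2^{t^2/2-O(t\log t)}.
\]
Our first theorem is the following.

\begin{theorem}\label{thm:main}
There are constants $c,\varepsilon>0$ with the following properties.
\begin{enumerate}[(i)]
\item For all positive integers $k$ and $n$, every $(k,n)$-free graph $G$ satisfies
\[
\beta_k^\rho(G)\le\tau_k(G)\le(1+2^{-\varepsilon k})(n-1)\mu_{k+1}+2^{ckn}.
\]
\item For all sufficiently large $k$ and all $n$, some $(k,n)$-free graph $G$ satisfies
\[
\beta_k^\rho(G)\ge(1-2^{-\varepsilon k})(n-1)\mu_{k+1}.
\]
\end{enumerate}
In particular, $\ell(k,n)\sim(n-1)\mu_{k+1}$ as $k\to\infty$, uniformly for $2\le n\le k/(3c)$.
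\end{theorem}

Thus $\ell(k,n)\le 2^{k^2/2+O(kn)}$ for all $k$ and $n$. Since (i) bounds $\tau_k$, it also strengthens the structural conclusion of Theorem~\ref{thm:KO}.

\begin{corollary}
A vertex-minor ideal is rank $k$-scattered if and only if $\tau_k$ is bounded on it.
\end{corollary}

Our second theorem excludes a single star forest. It is the first step toward Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:stars}
If $G$ has no $nK_{1,k}$ vertex-minor, then some graph locally equivalent to $G$ has a set of at most $2^{O(kn)}$ vertices whose deletion leaves components with at most $2^{O(k)}$ vertices.
\end{theorem}

Kwon and Oum deduced from Theorem~\ref{thm:KO} that these graphs have bounded linear rank-width. Choi and Oum~\cite{CO} recently extended this to every excluded forest, by way of the grid theorem. For star forests we obtain a single-exponential bound.

\begin{theorem}\label{thm:lrw}
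Graphs with no $nK_{1,k}$ vertex-minor have linear rank-width at most $2^{O(kn)}$.
\end{theorem}

We do not determine the growth of $\ell(k,n)$ for fixed $k$ and large $n$, where one would like a polynomial bound. Proposition~\ref{prop:ramsey} shows that such a bound, for any one $k$, would prove the conjecture of Ascoli, Frederickson, Frederickson, McFarland, and Post~\cite{AFFMP} that vertex-minor Ramsey numbers are polynomial. We do obtain a polynomial bound when the VC-dimension is bounded.

\begin{theorem}\label{thm:vc}
For graphs of VC-dimension at most $D$, the term $2^{ckn}$ in Theorem~\ref{thm:main}(i) can be replaced by $(2^kn)^{O_D(1)}$.
\end{theorem}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:stars} contains the proof of Theorem~\ref{thm:stars}. In Section~\ref{sec:count} we count graphs up to local equivalence, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:n} treats the dependence on $n$, and Section~\ref{sec:appl} treats linear rank-width.

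\section{Preliminaries}\label{sec:prelim}

Implicit constants are absolute unless a subscript says otherwise. A vertex set is \emph{connected} if it induces a connected graph, and \emph{homogeneous} if it is a clique or an independent set. By Ramsey's theorem, any $4^{a-1}$ vertices include a homogeneous set of size $a$. A \emph{twin set} is a homogeneous set $Z$ whose vertices all have the same neighbors outside $Z$.

\paragraph{Vertex-minors}
\emph{Local complementation} at $v$ complements the subgraph induced on the neighborhood $N_G(v)$, and the result is written $G*v$. Graphs related by a sequence of these operations are \emph{locally equivalent}. Their components have the same vertex sets. The \emph{vertex-minors} of $G$ are the induced subgraphs of graphs locally equivalent to $G$. \emph{Pivoting} an edge $uv$ yields $G*u*v*u$. If $u$ and $v$ have no common neighbor, then pivoting $uv$ changes $G-\{u,v\}$ by flipping all pairs between the neighbors of $u$ and the neighbors of $v$; see~\cite{Oum}.

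Both $K_{k+1}$ and the path on $2k$ vertices have a $K_{1,k}$ vertex-minor~\cite[Section 8]{KO}. So a connected graph with no $K_{1,k}$ vertex-minor has maximum degree less than $4^k$ and diameter less than $2k$.

\paragraph{Matrices}
We abbreviate $M[X,X]$ to $M[X]$. A symmetric matrix \emph{represents} $G$ if it agrees with $A_G$ off the diagonal. For a symmetric matrix $M$ with $P=M[W]$ nonsingular, write
\[
M=\begin{pmatrix}P&Q\\Q^T&R\end{pmatrix},\qquad
M/W=R+Q^TP^{-1}Q,\qquad
M*W=\begin{pmatrix}P^{-1}&P^{-1}Q\\Q^TP^{-1}&M/W\end{pmatrix}.
\]
Then $\rank(M/W)=\rank M-\abs W$. Since $M$ is symmetric, one can always choose such a $W$ with $\abs W=\rank M$, and then $M/W=0$. The next fact is standard.

\begin{lemma}\label{lem:ppt}
If $M$ represents $G$ and $M[W]$ is nonsingular, then $M*W$ represents a graph locally equivalent to $G$. Hence $M/W$ represents a vertex-minor of $G$.
\end{lemma}
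\begin{proof}
If $M[W]=(1)$, the operation is a local complementation. If $M[W]=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, it is a pivot. A general nonempty $W$ has a subset $W'$ of one of these two kinds, and $M*W=(M*W')*(W\setminus W')$.
\end{proof}

\section{Graphs with no $nK_{1,k}$ vertex-minor}\label{sec:stars}

This section proves Theorem~\ref{thm:stars}. We start with $n=1$. Let $h(k)$ be the least integer such that every connected graph with at least $h(k)$ vertices has a $K_{1,k}$ vertex-minor. The bounds on degree and diameter give $h(k)\le2^{O(k^2)}$, which is too weak for our purposes.

\begin{lemma}\label{lem:conn}
$h(k)\le 2^{O(k)}$.
\end{lemma}
\begin{proof}
We show that $h(4j)\le2^{O(j)}h(j)^2$. Then $u_i=4^{-i}\log_2h(4^i)$ satisfies $u_{i+1}\le u_i/2+O(1)$, and the lemma follows because $h$ is nondecreasing.

Put $k=4j$. Let $G$ be a connected graph with at least $h(j)$ vertices and no $K_{1,k}$ vertex-minor. Take a maximal family $\mathcal S$ of connected sets of size $h(j)$ at pairwise distance at least $6$. The set $W$ of vertices within distance $5$ of their union has size at most $4^{5k}h(j)\abs{\mathcal S}$. Each component of $G-W$ has a neighbor in $W$ and has fewer than $h(j)$ vertices. So
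\[
\abs{V(G)}\le4^{6k}h(j)^2\abs{\mathcal S}.
\]
Fix a vertex $o$. As the diameter is less than $2k$, it suffices to show that at most $4^{16k}$ members of $\mathcal S$ lie at any given distance $a$ from $o$.

Suppose that $S_1,\dots,S_p$ lie at distance $a$ and $p>4^{16k}$. Then $a\ge3$. On a shortest path from $o$ to $S_i$, let $b_i$ and $c_i$ be the vertices at distance $a-2$ and $a-1$ from $o$. Let $B$ be the ball of radius $a-3$ around $o$. Delete all vertices outside $B$ and the disjoint sets $S_i\cup\{b_i,c_i\}$. Now $b_ic_i$ is the only edge leaving $S_i\cup\{c_i\}$, and $B\cup\{b_1,\dots,b_p\}$ is connected.

Apply local complementations at vertices of $S_i$ until $S_i$ contains an induced $K_{1,j}$. Take a shortest path from $c_i$ to this star within $S_i\cup\{c_i\}$, and let $w$ be its last vertex before the star. If $w$ is adjacent to at least $j/2$ leaves, keep only those vertices of the star. Otherwise keep the center and the leaves nonadjacent to $w$, together with one leaf adjacent to $w$ if the center is not adjacent to $w$. In both cases we get an induced path starting with $b_ic_i$, with at least $j/2$ leaves attached to its other end $a_i$. Delete the rest of $S_i$, and shorten the path by locally complementing and deleting its internal vertices. Afterwards the neighbors of $a_i$ are $b_i$ and at least $j/2$ vertices of degree one.

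Next we use an observation of Bouchet~\cite{B2}: if $F$ is connected and has at least two vertices, then $F-v$ or $F*v-v$ is connected. Indeed, if $F-v$ is disconnected, then $N_F(v)$ is connected in $F*v-v$, and every other vertex still has a path to it. Removing the vertices of $B$ in this way makes $\{b_1,\dots,b_p\}$ connected and changes no edge at any $a_i$ or its leaves.

The graph on $\{b_1,\dots,b_p\}$ has diameter less than $2k$, so it has a vertex $b$ of degree at least $4^8$. Keep only $b$, a homogeneous set of eight of its neighbors $b_i$, and the corresponding $a_i$ with their leaves. After a local complementation at $b$ if necessary, this graph is a tree. Pivot each of the eight edges $b_ia_i$ and delete its ends. We obtain a star with at least $4j$ leaves, a contradiction.
\end{proof}

For larger $n$, we will produce all the stars at once from twin sets.

\begin{lemma}\label{lem:twins}
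Let $X,Z_1,\dots,Z_p$ partition $V(G)$, where each $Z_i$ is a twin set of size $k+1$. Choose $z_i\in Z_i$ and put $Z=\{z_1,\dots,z_p\}$. Let $M_0$ represent $G[X]$. If the image of $\ker M_0$ under $A_G[Z,X]$ has dimension at least $n$, then $G$ has an $nK_{1,k}$ vertex-minor.
\end{lemma}
\begin{proof}
Extend $M_0$ to a matrix $M$ representing $G$, choosing the diagonal so that the rows within each $Z_i$ are equal. Take $W_0\subseteq X$ of size $\rank M_0$ with $M[W_0]$ nonsingular. Put $M'=M/W_0$ and $X'=X\setminus W_0$. Then $M'[X']=0$, and the rows within each $Z_i$ are still equal. For $y\in\ker M_0$ we have $M'[Z,X']\,y|_{X'}=M[Z,X]\,y$, so $M'[Z,X']$ has rank at least $n$. By discarding some vertices of $X'$ and some sets $Z_i$, we may assume that it is a nonsingular $n\times n$ matrix.

Let $W=X'\cup Z$. Since $M'[X']=0$, the matrix $M'[W]$ is nonsingular and its inverse vanishes on $Z\times Z$. For $z\in Z_i\setminus\{z_i\}$, the columns of $z$ and $z_i$ are equal. Therefore $M'[W]^{-1}M'[W,\{z\}]$ is the unit vector at $z_i$, and $M'/W=0$. So the graph represented by $M'*W$ induces $nK_{1,k}$ on $\bigcup_iZ_i$, with centers $z_i$. Lemma~\ref{lem:ppt} finishes the proof.
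\end{proof}

An \emph{$(m,s)$-frame} in $G$ is a tuple $(X;Y_1,\dots,Y_s)$ of disjoint vertex sets with $\rank A_G[X,Y_i]\ge m$ for all $i$. Its \emph{sides} are $X$ and $Y=\bigcup_iY_i$. A \emph{subframe} is obtained by dropping some sets $Y_i$ and shrinking the remaining sets and $X$. A vertex is \emph{pure} to a frame if, for each side, it is adjacent to all or none of that side. There are four possible \emph{patterns} for a pure vertex.

For every vertex $v$, a $(4m,4s)$-frame has an $(m,s)$-subframe to which $v$ is pure. Indeed, adjacency to $v$ splits each $A_G[X,Y_i]$ into four blocks. One of them has rank at least $m$, and it is in the same position for at least $s$ indices $i$.

\begin{lemma}\label{lem:frame}
Let $q=4^{4k+7}$ and $m\ge1$. Consider a $(qm,qs)$-frame with sides $X$ and $Y$, where $s\ge\abs X$. There are $x,x'\in X$, a homogeneous set $Z\subseteq Y$ of size $k+1$, and an $(m,s)$-subframe avoiding $Z\cup\{x,x'\}$ such that
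\begin{enumerate}[(i)]
\item every vertex of $Z$ is adjacent to $x$ and not to $x'$,
\item $x$ and $x'$ are pure to the subframe and have the same pattern, and
\item the vertices of $Z$ are pure to the subframe and have the same pattern.
\end{enumerate}
\end{lemma}
\begin{proof}
Call two vertices of $X$ \emph{far} if at least $q$ vertices of $Y$ are adjacent to exactly one of them. Suppose that a maximal set of pairwise far vertices has size at most four. Then every row of $A_G[X,Y]$ differs from one of at most four rows in fewer than $q$ columns. These are fewer than $q\abs X\le qs$ columns in total, so some $Y_i$ avoids them. This gives $\rank A_G[X,Y_i]\le4$, a contradiction.

So there are five pairwise far vertices. Make them pure one after another. Two of them, $x$ and $x'$, have the same pattern. Up to exchanging $x$ and $x'$, at least $q/2\ge4^{4k}$ vertices of the original set $Y$ are adjacent to $x$ and not to $x'$. Choose a homogeneous set of $4k+1$ such vertices and make these pure as well. Let $Z$ consist of $k+1$ of them with the same pattern.

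We have made $4k+6$ vertices pure, so a $(4m,4s)$-subframe remains. Remove $x$ and $x'$ from it and drop the sets $Y_i$ that meet $Z$. This leaves the required subframe, since $4m-2\ge m$ and $s\ge\abs X\ge q>k$.
\end{proof}

Call $G$ \emph{$(r,d)$-close} if some subspace of $\F^{V(G)}$ of dimension at most $r$ is within Hamming distance $d$ of every row of $A_G$. If $G$ is not $(r,d)$-close, we can greedily choose $r$ rows, each at distance more than $d$ from the span of the earlier ones. Every nonempty sum of them has weight more than $d$. Thus in this case
\begin{equation}\label{eq:rows}
\text{some $r$ rows of $A_G$ stay linearly independent when any $d$ columns are deleted.}
\end{equation}

\begin{proposition}\label{prop:close}
Let $q=4^{4k+7}$. A graph with no $nK_{1,k}$ vertex-minor is $(q^n,q^{3n})$-close.
\end{proposition}
\begin{proof}
Otherwise let $X$ index the $q^n$ rows in~\eqref{eq:rows}. Choose $Y_1,\dots,Y_{q^{2n}}$ successively, each of size $q^n$ and disjoint from $X$ and the earlier sets, with $A_G[X,Y_i]$ nonsingular. This is possible because at most $q^{3n}$ columns are forbidden at each step. We have a $(q^n,q^{2n})$-frame with $\abs X=q^n$.

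Apply Lemma~\ref{lem:frame} $n$ times, each time to the subframe just obtained. Step $i$ uses $m=q^{n-i}$ and $s=q^{2n-i}\ge\abs X$, and yields a triple $(x_i,x_i',Z_i)$. Restrict $G$ to the vertices of these triples. Vertices of earlier triples distinguish neither $x_i$ from $x_i'$ nor two vertices of $Z_i$, because they are pure. Vertices of later triples do not either, by (ii) and (iii). So each $Z_i$ is a twin set, and outside $\{x_i,x_i'\}$ the neighborhoods of $x_i$ and $x_i'$ differ exactly on $Z_i$.

Represent the graph on $\{x_1,x_1',\dots,x_n,x_n'\}$ by the matrix $M_0$ whose diagonal entries at $x_i$ and $x_i'$ both equal the $(x_i,x_i')$ entry of $A_G$. The indicator vector of $\{x_i,x_i'\}$ lies in $\ker M_0$, and its image in Lemma~\ref{lem:twins} is the unit vector at $z_i$. That lemma gives an $nK_{1,k}$ vertex-minor, a contradiction.
\end{proof}

Qualitative descriptions of graphs as modifications of bounded-degree graphs go back to Balogh, Bollob\'as, and Weinreich~\cite{BBW}. The idea of undoing a low-rank modification by sacrificing vertices appears in~\cite{AHKO,EP,CO}. We need a version that keeps all but a few vertices.

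\begin{lemma}\label{lem:cancel}
Let $r,d\ge1$. An $(r,d)$-close graph $G$ has a vertex-minor of maximum degree at most $d$ with at least $\abs{V(G)}-12rd$ vertices.
\end{lemma}
\begin{proof}
Write $A_G=B+P$, where $\rank P\le r$ and each row of $B$ has at most $d$ nonzero entries. The matrix $B+B^T=P+P^T$ has rank at most $2r$. It is the adjacency matrix of a graph $J$ in which any $a$ vertices span at most $da$ edges.

Take a maximal matching of $J$, of size $b$. Join two of its edges if $J$ has an edge between them. This auxiliary graph has at most $2db$ edges, so by Tur\'an's theorem $J$ has an induced matching of size at least $b/(4d+1)$. The rank bound gives $b\le r(4d+1)$. Delete the $2b$ matched vertices, which cover all edges of $J$. Now $B$ and $P$ are symmetric. So the remaining graph is represented by $A_F+P$, where $F$ has maximum degree at most $d$.

We lower the rank of $P$ to zero, keeping this form and removing at most $d+1$ vertices for each unit of rank. Suppose first that $P[W]$ is nonsingular for some nonempty set $W$ that is independent in $F$. Delete the neighbors of $W$ in $F$. The rows of $A_F$ indexed by $W$ are then zero, so
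\[
(A_F+P)/W=A_{F-W}+P/W.
\]
By Lemma~\ref{lem:ppt} this matrix represents a vertex-minor. We have removed at most $(d+1)\abs W$ vertices and lowered the rank by at least $\abs W$.

If no such $W$ exists, then the cases $\abs W\le2$ show that every nonzero entry of $P$ corresponds to an edge of $F$. Choose a nonzero row $v$ of $P$ and delete $N_F(v)$. This annihilates a nonzero vector of the row space, and so lowers the rank.

In total we remove at most $2r(4d+1)+r(d+1)\le12rd$ vertices.
\end{proof}

\begin{proposition}\label{prop:small}
If $G$ is $(r,d)$-close and has no $nK_{1,k}$ vertex-minor, then
\[
\tau_{h(k)}(G)\le12rd+(n-1)(d+1)h(k).
\]
\end{proposition}
\begin{proof}
In the vertex-minor given by Lemma~\ref{lem:cancel}, take a maximal family of disjoint connected sets of size $h(k)$ with no edges between them. Each set yields a $K_{1,k}$ vertex-minor, so there are at most $n-1$ sets. Delete them and their neighbors. By maximality, every remaining component has fewer than $h(k)$ vertices.
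\end{proof}

Theorem~\ref{thm:stars} follows from Lemma~\ref{lem:conn} and Propositions~\ref{prop:close} and~\ref{prop:small}.

\section{Counting graphs up to local equivalence}\label{sec:count}

Two graphs have the same \emph{type} if one is isomorphic to a graph locally equivalent to the other. Throughout this section $t$ is sufficiently large and $V$ is a set of size $t$. We show that there are about $\mu_t$ types on $t$ vertices, and that a larger connected graph contains either many of them or a rare one.

Give $\KK=\F^2$ the form $\langle(a,b),(a',b')\rangle=ab'+a'b$, and give $\KK^V$ the sum of these forms. For $X\subseteq V$, let $\KK^X$ be the subspace of vectors supported in $X$. A \emph{Lagrangian} is a $t$-dimensional subspace of $\KK^V$ on which the form vanishes. There are $\lambda_t=\prod_{i=1}^t(2^i+1)$ Lagrangians, and $\lambda_{t-a}$ of them contain a given totally isotropic subspace of dimension $a$. A graph $H$ on $V$ defines the Lagrangian
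\[
L(H)=\{(x_v,(A_Hx)_v)_{v\in V}:x\in\F^V\},
\qquad\text{with}\qquad
\dim(L(H)\cap\KK^X)=\abs X-\rho_H(X).
\]
Let $\Gamma$ be the group generated by the permutations of $V$ and the invertible linear maps on single coordinates. It has order $6^tt!$.

\begin{theorem}[Bouchet~\cite{B1}; see also \cite{DP}]\label{thm:bouchet}
The map $H\mapsto L(H)$ induces a bijection between the types on $t$ vertices and the $\Gamma$-orbits of Lagrangians.
\end{theorem}

So there are at least $\lambda_t/\abs\Gamma=\mu_t$ types. This is the known consequence of the mass formula for self-dual additive codes; see Danielsen and Parker~\cite{DP}. For the other direction we use the classical method of showing that symmetries are rare.

Let $L$ be a uniformly random Lagrangian. If $U_0$ is totally isotropic of dimension $a$ and $U\supseteq U_0$ has dimension at least $a+b$, where $a+b\le t$, then
\begin{equation}\label{eq:contain}
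\Pr[U\subseteq L\mid U_0\subseteq L]\le\lambda_{t-a-b}/\lambda_{t-a}\le2^{-b(t-a-b/2)}.
\end{equation}
The space $\KK^X$ has at most $4\cdot2^{b(2\abs X-b)}$ subspaces of dimension $b$. Hence
\begin{equation}\label{eq:cut}
\Pr[\dim(L\cap\KK^X)\ge b]\le4\cdot2^{-b(t-2\abs X+b/2)}.
\end{equation}
For $g\in\Gamma$, let $\supp g$ be the set of $v\in V$ such that $g$ is not the identity on $\KK^{\{v\}}$.

\begin{lemma}\label{lem:sym}
For $s\in\{0,16\}$,
\[
\sum_{g\in\Gamma,\ \abs{\supp g}>s}\Pr[\dim(L\cap gL)\ge t-s]\le2^{-\Omega(t)}.
\]
\end{lemma}
\begin{proof}
Fix $g$, and put $X=\supp g$ and $m=\abs X$. We have $\rank(g-1)\ge m$. Indeed, a point of $X$ fixed by the underlying permutation contributes at least $1$, and a cycle of length $l\ge2$ contributes at least $2l-2\ge l$. The event in question says that $L'=L\cap g^{-1}L$ has codimension at most $s$ in $L$.

Suppose that $m\le t/4$, and let $b=\dim(L\cap\KK^X)$. The projection of $L$ to $\KK^X$ is the orthogonal complement of $L\cap\KK^X$ in $\KK^X$, and so has codimension $b$. If the event holds, then $(g-1)L'$ has dimension at least $m-b-s$. It lies in $L\cap\KK^X$, so $b\ge(m-s)/2$. By~\eqref{eq:cut} this has probability at most $4\cdot2^{-(m-s)t/4}$. At most $(6t)^m$ elements have support of size $m$, so these terms sum to at most $2^{-\Omega(t)}$.

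Suppose now that $m>t/4$. As $\abs\Gamma=2^{O(t\log t)}$, it suffices to bound the probability by $2^{-\Omega(t^2)}$. Let $a=4\lfloor t/80\rfloor$. Choose a uniformly random linearly independent sequence $x_1,\dots,x_a$ in $L$, and let $U_i$ be the span of $x_1,gx_1,\dots,x_i,gx_i$. Whenever $L'$ has codimension at most $s$, we have $U_a\subseteq L$ with conditional probability at least $2^{-(s+1)a}$. So it is enough to show that $\Pr[U_a\subseteq L]\le2^{-\Omega(t^2)}$.

Reveal $x_1,\dots,x_a$ before $L$. Each $x_i$ is uniform among the at least $2^{2t-a}$ vectors that are orthogonal to its predecessors and outside their span. We have $\dim U_i=\dim U_{i-1}+2$ unless one of $x_i$, $gx_i$, $(g-1)x_i$ lies in $U_{i-1}$. The three maps involved have rank at least $t/4$, and $\abs{U_{i-1}}\le2^{2a}$. So this exception has conditional probability at most $3\cdot2^{3a-t/4}\le3\cdot2^{-t/10}$. It occurs at $a/4$ or more steps with probability at most $2^{-\Omega(t^2)}$. Otherwise $\dim U_a\ge3a/2$, and we apply~\eqref{eq:contain} with $U_0$ spanned by the $x_i$ and $b=a/2$.
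\end{proof}

Call a graph $H$ on $t$ vertices \emph{typical} if
\begin{itemize}
\item[(T1)] $\rho_H(X)\ge\min(\abs X,140)$ whenever $\abs X\le t/2$, and
\item[(T2)] every $g\in\Gamma$ with $\dim(L(H)\cap gL(H))\ge t-16$ has $\abs{\supp g}\le16$.
\end{itemize}
Both are $\Gamma$-invariant conditions on $L(H)$, so we may speak of typical Lagrangians and typical types. By (T1), typical graphs are connected.

\begin{proposition}\label{prop:count}
The number of types on $t$ vertices lies between $\mu_t$ and $(1+2^{-\Omega(t)})\mu_t$. At most $2^{-\Omega(t)}\mu_t$ of them are not typical.
\end{proposition}
\begin{proof}
If a set $X$ of size $a\le t/2$ violates (T1), then $\dim(L\cap\KK^X)\ge b$, where $b=\max(1,a-139)$. By~\eqref{eq:cut} this has probability at most $4\cdot2^{-b(t/4-70)}$, and there are at most $t^{b+139}$ sets of size $a$. Together with Lemma~\ref{lem:sym} for $s=16$, this shows that $L$ fails to be typical with probability at most $2^{-\Omega(t)}$.

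By Burnside's lemma, the number of orbits in a $\Gamma$-invariant set $\mathcal B$ of Lagrangians is at most
\[
\mu_t\Bigl(\Pr[L\in\mathcal B]+\sum_{g\ne1}\Pr[gL=L]\Bigr).
\]
The sum is at most $2^{-\Omega(t)}$ by Lemma~\ref{lem:sym} for $s=0$. Both assertions now follow from Theorem~\ref{thm:bouchet}.
\end{proof}

\begin{lemma}\label{lem:many}
Let $F$ be a connected graph on $t+r$ vertices, where $0\le r\le4$, with a typical induced subgraph $H=F[V]$. Then the connected $t$-vertex induced subgraphs of $F$ have at least $\binom{t-116}{r}$ different types.
\end{lemma}
\begin{proof}
Let $T=V(F)\setminus V$. Call $v\in V$ \emph{bad} if it belongs to a set $R\subseteq V(F)$ with $\abs R\le28$ such that row $v$ of $A_F[R,V(F)\setminus R]$ lies in the span of the other rows.

There are at most $112$ bad vertices. Otherwise choose bad vertices $v_1,\dots,v_5$ with sets $R_1,\dots,R_5$ such that $v_i\notin R_j$ for $j<i$. Put $R=\bigcup_iR_i$. The five linear dependencies are independent, so $\rho_F(R)\le\abs R-5$. But $\abs R\le140$, and (T1) gives $\rho_F(R)\ge\rho_H(R\cap V)\ge\abs R-4$, a contradiction.

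For each vertex of $T$ with a neighbor in $V$, mark one such neighbor. Consider the $r$-sets $U\subseteq V$ with no bad or marked vertex. There are at least $\binom{t-116}r$ of them. We show that the graphs $F-U$ are connected and have different types.

If $H-U$ were disconnected, its smallest component would have a vertex set $X$ with $\rho_H(X)\le r$. Then $\abs X\le4$ by (T1), and $\rho_H(X\cup U)\le r<\abs{X\cup U}$ would contradict (T1). So $H-U$ is connected. It contains the marked vertices, and hence $F-U$ is connected.

Suppose that $F-U_1$ and $F-U_2$ have the same type, where $U_1\ne U_2$. Let $H_i$ be the graph on $V$ obtained from $F-U_i$ by renaming the vertices of $T$ as those of $U_i$. Then $gL(H_1)=L(H_2)$ for some $g\in\Gamma$. Since $A_{H_i}+A_H$ has rank at most $2r\le8$, the space $L(H_i)\cap L(H)$ has dimension at least $t-8$. Therefore $\dim(L(H)\cap gL(H))\ge t-16$, and $\abs{\supp g}\le16$ by (T2).

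Put $R=\supp g\cup U_1\cup U_2\cup T$ and $W=V(F)\setminus R$, so that $\abs R\le28$. As $g$ is the identity on $\KK^W$, we have $L(H_1)\cap\KK^W=L(H_2)\cap\KK^W$. Hence $A_F[R\setminus U_1,W]$ and $A_F[R\setminus U_2,W]$ have the same kernel, and so the same row space. A vertex of $U_2\setminus U_1$ is then bad, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rare}
There is a set of at most $2^{-\Omega(t\log t)}\mu_t$ types on $t$ vertices such that every connected graph $F$ with more than $t^3$ vertices has a connected induced subgraph of one of these types.
\end{lemma}
\begin{proof}
Let $j=\lfloor\log_2t\rfloor$. Call a $t$-vertex graph \emph{special} if it has disjoint vertex sets $S$ and $W$ of sizes $j$ and $t-2j$ such that all vertices of $W$ have the same neighbors in $S$. There are $O(2^{\binom a2}/a!)$ graphs on $a$ vertices up to isomorphism~\cite[Chapter 9]{HP}. Choosing the graph on $W$ first, we see that the number of special graphs up to isomorphism is
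\[
O\Bigl(2^{\binom t2-j(t-2j)+j}\big/(t-2j)!\Bigr).
\]
Since $\mu_t\ge2^{\binom t2}/(3^tt!)$, this is at most $2^{-\Omega(t\log t)}\mu_t$.

It remains to find a connected special induced subgraph of $F$. Suppose that some vertex $v$ has degree at least $t^2$. Let $S$ consist of $j$ of its neighbors. At least $(t^2-j)/2^j\ge t-1$ other neighbors of $v$ agree on $S$. Take $t-j-1$ of them, together with $S$ and $v$.

Otherwise every nonempty set of at most $t$ vertices has a vertex at distance exactly two from it. Start with a connected set $W$ of size $t-2j$. Then $j$ times add a vertex at distance two from the current set, together with a vertex joining it to that set. The $j$ distant vertices have no neighbors in $W$, so they can serve as $S$.
\end{proof}

\section{Rank $k$-brittleness of $(k,n)$-free graphs}\label{sec:main}

We now prove Theorem~\ref{thm:main}, beginning with the lower bound. Put $t=k+1$.

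\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose one graph of each typical type on $t$ vertices, and let $G$ be the disjoint union of $n-1$ copies of each. Local complementation preserves the type of every component, so $G$ is $(k,n)$-free. By Proposition~\ref{prop:count}, it suffices to show that $\beta_k^\rho(G)$ is at least the number of components.

Consider a partition of $V(G)$ into parts of size at most $k$. It cuts every component into at least two pieces. Call a part \emph{full} if it consists of $k$ vertices of one component. Select each part that is not full independently with probability $1/2$. Then select a full part exactly when the remaining vertex of its component has not been selected.

Cut-rank is additive over components, and a component containing a full part contributes $1$. Let another component have $a$ pieces. Every nonempty proper union of its pieces has cut-rank at least $1$. Some union has size between $2$ and $t-2$, and by (T1) both it and its complement have cut-rank at least $2$. So the expected contribution is at least $((2^a-2)+2)/2^a=1$. Some selection therefore has the required cut-rank.
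\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A $(k,n)$-free graph $G$ has no $nK_{1,k}$ vertex-minor. By Theorem~\ref{thm:stars}, removing at most $2^{O(kn)}$ vertices gives a vertex-minor $G'$ whose components have at most $2^{O(k)}$ vertices. From each component $F$ with at least $t$ vertices we delete $\abs{V(F)}-k$ more. We bound the total number of these further deletions.

Each connected type on $t$ vertices occurs as an induced subgraph in at most $n-1$ components of $G'$. For bounded $k$, the total is therefore $O(n)$, which is absorbed by $2^{ckn}$. For large $k$, we divide the components into three groups.
\begin{enumerate}[(1)]
\item Suppose that $\abs{V(F)}\le t^3$ and $F$ has a typical $t$-vertex induced subgraph. Extend this subgraph to a connected induced subgraph on $t+r$ vertices, where $r=\min(4,\abs{V(F)}-t)$. By Lemma~\ref{lem:many}, at least $\binom{t-116}r\ge\abs{V(F)}-k$ connected types occur in $F$. By Proposition~\ref{prop:count}, these components contribute at most $(1+2^{-\Omega(t)})(n-1)\mu_t$.
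\item Every other component with $t\le\abs{V(F)}\le t^3$ contains a connected type that is not typical. These components contribute at most $t^3\,2^{-\Omega(t)}(n-1)\mu_t$.
\item By Lemma~\ref{lem:rare}, the components with more than $t^3$ vertices contribute at most $2^{O(k)}\,2^{-\Omega(t\log t)}(n-1)\mu_t$.
\end{enumerate}
The sum is at most $(1+2^{-\varepsilon k})(n-1)\mu_{k+1}$ for a suitable $\varepsilon>0$.
\end{proof}

The last assertion of Theorem~\ref{thm:main} follows, because $2^{ckn}\le2^{k^2/3}=o(\mu_{k+1})$ when $n\le k/(3c)$.

\section{The dependence on $n$}\label{sec:n}

\subsection{Vertex-minor Ramsey numbers}
Let $\Rvm(n)$ be the least $N$ such that every graph on $N$ vertices has an edgeless vertex-minor on $n$ vertices. Ascoli et al.~\cite{AFFMP} proved that $\Omega(n^2)\le\Rvm(n)\le2^n-1$ and conjectured a polynomial upper bound. We know of no subexponential upper bound.

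A graph on $\Rvm(n)-1$ vertices with no such vertex-minor is $(k,n)$-free and has $\tau_k\ge\Rvm(n)-1-k(n-1)$. So for fixed $k$, the bound on $\tau_k$ in Theorem~\ref{thm:main}(i) needs a second term of order at least $n^2$. Moreover, a subexponential bound on $\ell(k,n)$ would give one on $\Rvm(n)$.

\begin{proposition}\label{prop:ramsey}
For all $k$ and $n$, we have $\Rvm(n)\le n(\ell(k,n)+k)$.
\end{proposition}
\begin{proof}
Put $\ell=\ell(k,n)$, and let $G$ have $n(\ell+k)$ vertices. We may assume that $G$ is $(k,n)$-free. Take a partition witnessing $\beta_k^\rho(G)\le\ell$, and form disjoint unions of parts $X_1,\dots,X_n$ with $\ell<\abs{X_i}\le\ell+k$. Since $\rho_G(X_i)<\abs{X_i}$, there is a nonempty $Y_i\subseteq X_i$ in which every vertex outside $X_i$ has an even number of neighbors.

Represent $G[\bigcup_iY_i]$ by the matrix $M$ whose diagonal entry at $v\in Y_i$ is the parity of $\abs{N_G(v)\cap Y_i}$. The indicator vector of each $Y_i$ lies in $\ker M$. So for a suitable $W$, the matrix $M/W$ is a zero matrix of order at least $n$. Apply Lemma~\ref{lem:ppt}.
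\end{proof}

\subsection{Bounded VC-dimension}
The \emph{VC-dimension} of $G$ is the largest size of a set $S$ all of whose subsets have the form $N_G(v)\cap S$. We use three known facts about graphs of VC-dimension at most $D$.
\begin{itemize}
\item At most $(\abs X+1)^D$ subsets of a set $X$ have the form $N_G(v)\cap X$, by the Sauer--Shelah lemma.
\item For $Y\subseteq V(G)$ and $0<\delta<1$, there is a partition of $V(G)$ into $O_D(\delta^{-D})$ classes such that the neighborhoods of two vertices in one class differ on at most $\delta\abs Y$ vertices of $Y$ (Haussler~\cite{Haussler}).
\item Any $N$ vertices include a homogeneous set of size $N^{\Omega_D(1)}$ (Nguyen, Scott, and Seymour~\cite{NSS}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Let $G$ have VC-dimension at most $D$ and no $nK_{1,k}$ vertex-minor. By Proposition~\ref{prop:small} and the argument in Section~\ref{sec:main}, it suffices to show that $G$ is $(r,d)$-close for some $r,d\le(2^kn)^{O_D(1)}$.

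Put $p=n+1$, $u=4^k$, and $\delta=1/(3p^3u^3)$. Let the integer $b=O_D(\delta^{-D})$ bound the number of classes in the second fact. Put $y=3pu^2b$ and $d=p+y(p+1)^D$. Choose $r=p^{O_D(1)}$ so that any $r$ vertices include a homogeneous set of size $p$.

Suppose that $G$ is not $(r,d)$-close. Among the rows in~\eqref{eq:rows}, choose a homogeneous set $X$ of size $p$. Group the other vertices by their neighborhoods in $X$. The set $X$ and the groups of size less than $y$ have at most $d$ vertices together, so the neighborhood vectors of the other groups span $\F^X$. Choose $p$ of these groups with linearly independent vectors, and take subsets $Y_1,\dots,Y_p$ of size $y$. Apply the second fact to $Y=\bigcup_iY_i$.

Independently for each $i$, choose a class $Q$ with probability $\abs{Q\cap Y_i}/y$, and then sample $u$ independent uniform vertices of $Q\cap Y_i$. Each sample is uniform on $Y_i$. Two given samples for $i$ coincide with probability at most $b/y$. They are distinguished by a given sample for another index with probability at most $\delta p$. Since $pu^2(b/y+p^2u\delta)<1$, some outcome avoids all these events.

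For each $i$, choose a homogeneous set $Z_i$ of $k+1$ samples. These are twin sets of $G[X\cup\bigcup_iZ_i]$. The graph $G[X]$ is represented by the zero matrix or the all-ones matrix, whose kernel has dimension at least $n$. The matrix $A_G[Z,X]$ in Lemma~\ref{lem:twins} is nonsingular. So that lemma gives an $nK_{1,k}$ vertex-minor, a contradiction.
\end{proof}

\section{An application}\label{sec:appl}

The \emph{linear rank-width} of a graph is the least $w$ such that, in some ordering of its vertices, every initial segment has cut-rank at most $w$.

\begin{proof}[Proof of Theorem~\ref{thm:lrw}]
Local complementation preserves linear rank-width. By Theorem~\ref{thm:stars}, we may thus assume that $G$ has a set $S$ of at most $2^{O(kn)}$ vertices such that each component of $G-S$ has at most $2^{O(k)}$ vertices. List these components one after another, followed by $S$. An initial segment splits at most one component, so its cut-rank is at most $\abs S+2^{O(k)}\le2^{O(kn)}$.
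\end{proof}

\end{document}
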